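\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\B{\mathcal B}
\newcommand\E{\mathbb E}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}
\title[Hausdorff Dimension of Complex Continued Fractions]
{Hausdorff Dimension of Complex Continued Fractions: Sharper Bounds and
Positive Matrices with Optimal Convergence Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falk and Nussbaum enclosed the spectral radius $\lambda_s$ of the transfer
operator for complex continued fractions between the spectral radii of two
nonnegative $n\times n$ matrices, with a gap of order $1/n$. For the full
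alphabet they deduced, up to roundoff, that the Hausdorff dimension lies in
$[1.85574,1.85589]$. We improve both results. We prove that the dimension lies
in $[1.85583,1.85586]$, by passing to a self-adjoint operator and evaluating a
short list of explicit series. For every alphabet, finite or infinite, we give
explicit matrices with strictly positive entries which enclose $\lambda_s$ with
relative gap $O((4/5)^{2\sqrt n})$, uniformly in the alphabet. Finally, we show
that no scheme which adds up one $n\times n$ matrix per digit, with entries of
any sign, has a uniform error smaller than $\exp(-C\sqrt n)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with rigorous two-sided bounds for the Hausdorff
dimension of sets of complex continued fractions. Let
$D=\{z:|z-1/2|\le1/2\}$. By an \emph{alphabet} we mean a nonempty, finite or
countable set $\B\subset\{b\in\C:\Re b\ge1\}$. The maps $\theta_b(z)=1/(z+b)$,
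$b\in\B$, send $D$ into itself and generate an invariant set $C(\B)$. If
$\sum_{b\in\B}|b|^{-2s}<\infty$, the transfer operator
\begin{equation}\label{Ls}
(L_sf)(z)=\sum_{b\in\B}|z+b|^{-2s}f(\theta_b(z))
\end{equation}
is bounded on $C(D)$, and we denote its spectral radius by $\lambda_s$. For
subsets of $I_1=\{m+ni:m\in\N,\ n\in\Z\}$, the dimension of $C(\B)$ is the value
of $s$ at which $\lambda_s$ crosses $1$.

The dimension $s_*$ of $C(I_1)$ has received the most attention. Gardner and
Mauldin \cite{GM} showed that $s_*<2$, and Mauldin and Urba\'nski \cite{MU} that
$1.2484\le s_*\le1.885$. Falk and Nussbaum \cite{FN} used bilinear collocation
with mesh size $h$ to construct nonnegative matrices with
$r(A_s)\le\lambda_s\le r(B_s)$. The gap is $O(h^2)$, which is $O(1/n)$ for
matrices of size $n$, plus a truncation error if $\B$ is infinite. Their
Theorem~3.5 states that $1.85574\le s_*\le1.85589$, subject to roundoff. As far
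as we know this is still the narrowest published interval. The one certified
with interval arithmetic by Chousionis, Leykekhman, Urba\'nski and Wendt
\cite{CLUW} is $[1.8556,1.8568]$.

Higher order methods have since been made rigorous, at the price of negative
matrix entries. Falk and Nussbaum \cite{FN2} treated piecewise polynomials in
one dimension, and Brown \cite{Br} treated B-splines in any dimension. Both
replace entrywise positivity by an invariant cone, since by Korovkin's theorem
positive approximation schemes have order at most two. Chebyshev methods
\cite{BS,PV,VW,DL} converge exponentially in the degree, that is, like
$\exp(-c\sqrt n)$ in the plane. They have produced hundreds of digits for other
systems, and their matrices are not nonnegative either.

We prove three results. The first is that
\[
1.85583\le s_*\le1.85586.
\]
This interval is five times shorter than that of \cite{FN} and forty times
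shorter than that of \cite{CLUW}, and it settles the fourth decimal. The proof
replaces $L_s$ by a self-adjoint operator with a Bessel kernel. For real
continued fractions this idea is due to Babenko \cite{Ba} and Mayer \cite{Ma};
see also \cite{JGU}. For $I_1$ it is Poisson summation in the imaginary
direction that supplies the required positive measure. The error is then
quadratic in the residual of a trial function, so a very simple trial function
suffices.

The second result is that positivity need not be given up. We construct
\emph{strictly positive} matrices which enclose $\lambda_s$ with relative gap
$O((4/5)^{2\sqrt n})$ for all alphabets at once. The nodes are placed on a
hemisphere above the plane, and interpolation is replaced by a Poisson kernel.
Extending the problem to hyperbolic space is in the spirit of Sullivan
\cite{Su}, and the kernel belongs to the axially symmetric potential theory of
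Weinstein \cite{We} and Huber \cite{Hu}. The third result is that this rate is
optimal, apart from the constant in the exponent, in a class of methods that
contains collocation and Galerkin discretizations in a fixed basis.

We have not run the new matrices on a computer, and we give no new numerical
bounds for the other two alphabets, $I_2$ and $I_3$, considered in \cite{FN}.

The paper is organized as follows. Section~\ref{sec:prelim} collects
preliminaries. Section~\ref{sec:results} describes the matrices and states the
three theorems. The convergence rate is proved in Section~\ref{sec:kernel} and
its optimality in Section~\ref{sec:opt}. Section~\ref{sec:sa} introduces the
self-adjoint operator, and Section~\ref{sec:num} estimates its largest
eigenvalue.

\section{Preliminaries}\label{sec:prelim}

Throughout, $s>0$, $(s)_k=s(s+1)\cdots(s+k-1)$ and $g_k=(s)_k/k!$. We put
$\lambda_s=\infty$ if $\sum_b|b|^{-2s}$ diverges. The next two results are
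known; see \cite{MU} and \cite[Theorem~3.4 and Lemma~2.2]{FN}.

\begin{thm}\label{bowen}
If $\B\subset I_1$, then $\dim_HC(\B)=\inf\{s>0:\lambda_s<1\}$.
\end{thm}

\begin{lem}\label{cw}
Let $L$ be a positive operator on $C(Q)$, where $Q$ is compact. If $v\in C(Q)$
is strictly positive and $\alpha v\le Lv\le\beta v$, then
$\alpha\le r(L)\le\beta$.
\end{lem}

For $X=(z,t)\in\C\times[0,\infty)$ and $w\in\C$ define
\[
f_w(X)=(|1+zw|^2+|w|^2t^2)^{-s},\qquad
\Theta_b(X)=\frac{(\bar z+\bar b,\,t)}{|z+b|^2+t^2},
\]
and write $f_w(z)=f_w(z,0)$. If $0\ne w\in D$, then $\Re(1/w)\ge1$. Hence
$f_w(X)$ lies between two positive constants when $w\in D$ and $X$ stays in a
bounded part of $\{\Re z\ge-1/2\}$. For $\omega\in\B^k$ let $\theta_\omega$ be
the corresponding composition, and put
$Z_k=\sum_{\omega\in\B^k}|\theta_\omega'(0)|^s$.

\begin{lem}\label{dual}
For $w\in D$ and $\Re z\ge-1/2$,
\begin{equation}\label{cov}
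(|z+b|^2+t^2)^{-s}f_w(\Theta_b(X))=|\theta_b'(w)|^sf_{\theta_b(w)}(X).
\end{equation}
Moreover $\lambda_s=\lim_kZ_k^{1/k}$, and
$\lambda_{s+\delta}\le2^{-\delta}\lambda_s$ for $\delta>0$.
\end{lem}
\begin{proof}
Both sides of \eqref{cov} equal $(|z+b+w|^2+t^2)^{-s}$. Taking $t=0$ and
iterating from $f_0=1$, we find
$L_s^k1=\sum_\omega|\theta_\omega'(0)|^sf_{\theta_\omega(0)}$. Thus
$\|L_s^k\|=\|L_s^k1\|$ is comparable to $Z_k$. The last assertion follows from
the bound $|(\theta_b\circ\theta_c)'|\le1/4$ on $D$ \cite[Lemma~5.1]{FN}.
\end{proof}

\section{Complex Continued Fractions: The Main Results}\label{sec:results}

We state the theorems here and defer the proofs.

\subsection{The full alphabet}

\begin{thm}\label{thmA}
$1.85583\le\dim_HC(I_1)\le1.85586$.
\end{thm}

\subsection{Numerical method}

On the unit disc let $d\sigma=(s/\pi)(1-|\zeta|^2)^{s-1}\,dA(\zeta)$, a
probability measure. Fix $N\ge1$ and put $n=4N^2$. Take the product of the
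$N$-point Gauss--Jacobi rule in $|\zeta|^2$ with $4N$ equally spaced angles.
This gives nodes $\zeta_1,\dots,\zeta_n$ and positive weights
$\varrho_1,\dots,\varrho_n$ which integrate exactly against $\sigma$ every
polynomial in $\zeta,\bar\zeta$ of degree less than $4N$.

For $Y=(y,t)\in\C\times[0,\infty)$ with $|Y|<1$, and $|\zeta|\le1$, put
\[
A=1+|Y|^2-2\Re(y\bar\zeta),\qquad \Delta=\sqrt{A^2-4t^2(1-|\zeta|^2)},
\]
\begin{equation}\label{P}
P(Y,\zeta)=(1-|Y|^2)\Big(\frac2{A+\Delta}\Big)^{s-1}
\frac{A+(s-1)\Delta}{s\,\Delta^3}.
\end{equation}
Since $A\ge\Delta>0$, we have $P>0$. Let $Q(\zeta)=(\zeta,\sqrt{1-|\zeta|^2})$.
For $X=(z,t)$ write $\widehat X=\frac23(z-1,t)$, and define $X_i=(z_i,t_i)$ by
$\widehat X_i=Q(\zeta_i)$. These points lie on the hemisphere over the disc
$|z-1|\le3/2$ used by Mayer \cite{Ma}. The map $\Theta_b$ sends
$\{\Re z\ge-1/2\}$ into $\{|z-1|^2+t^2\le1\}$, so
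$|\widehat{\Theta_bX_i}|\le2/3$. We define $M_s=\sum_{b\in\B}M_s(b)$, where
\begin{equation}\label{M}
M_s(b)_{ij}=\frac{\varrho_j\,P(\widehat{\Theta_bX_i},\zeta_j)}
{(|z_i+b|^2+t_i^2)^{s}}.
\end{equation}

\begin{thm}\label{thmB}
Let $\B$ be any alphabet with $\sum_b|b|^{-2s}<\infty$, and suppose that
\[
\epsilon:=15000\,(1+2/s)\,144^{2s}\,(4/5)^{2\sqrt n}\le1/2.
\]
Then $A_s=M_s/(1+\epsilon)$ and $B_s=M_s/(1-\epsilon)$ have finite, strictly
positive entries, and
\[
r(A_s)\le\lambda_s\le r(B_s)=\frac{1+\epsilon}{1-\epsilon}\,r(A_s).
\]
If $\B\subset I_1$ and $d=\dim_HC(\B)$, then $r(A_s)\ge1$ implies $s\le d$, and
$r(B_s)\le1$ implies $d\le s$. One of these two tests succeeds whenever
$|s-d|\ge4\epsilon$.
\end{thm}

We have not tried to optimize the constants. Since the matrices are positive,
Perron's theorem applies to them directly, and Lemma~\ref{cw} certifies either
test with one positive vector. For infinite $\B$ the entries are convergent
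series, whose summation is a separate task.

\subsection{Optimality}

Discretizing \eqref{Ls} in a fixed basis produces a matrix of the form
$\sum_bM(b)$. No method of this form can improve on the exponent $\sqrt n$.

\begin{thm}\label{thmC}
For each $s>0$ there is a constant $C$ with the following property. Let
$n\ge1$, and let $b\mapsto M(b)$ be any map from $\{\Re b\ge1\}$ to the complex
$n\times n$ matrices. Then for some finite alphabet $\B$,
\[
\Big|r\Big(\sum_{b\in\B}M(b)\Big)-\lambda_s\Big|\ge e^{-C\sqrt n}\,\lambda_s .
\]
\end{thm}

This is a worst-case statement. It does not exclude faster methods designed for
one particular alphabet.

\section{A Positive Reproducing Kernel}\label{sec:kernel}

\begin{lem}\label{cub}
If $|Y|\le2/3$ and $|w|\le3/4$, then
\[
\Big|\sum_j\varrho_jP(Y,\zeta_j)f_w(Q(\zeta_j))-f_w(Y)\Big|\le\epsilon f_w(Y).
\]
\end{lem}
\begin{proof}
For small real $\eta\ge0$ put
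$F(\eta,\zeta)=P(\eta Y,\zeta)f_{\eta w}(Q(\zeta))$. This is a power series in
$\eta^2$, $\eta\Re(y\bar\zeta)$, $\eta^2(1-|\zeta|^2)$ and $\eta\Re(\zeta w)$.
The coefficient of $\eta^k$ is therefore a polynomial in $\zeta,\bar\zeta$ of
degree at most $k$. Its coefficients are rational functions of $s$ without
poles for $s>0$.

\emph{Step 1: a bound for $|\eta|\le5/4$.} Let $\alpha_\pm$ be the angles
between $Y$ and $(\zeta,\pm\sqrt{1-|\zeta|^2})$, and put
\[
\rho_\pm=(1-\eta|Y|e^{i\alpha_\pm})^{1/2}(1-\eta|Y|e^{-i\alpha_\pm})^{1/2}.
\]
At the point $\eta Y$ we have $2A=\rho_+^2+\rho_-^2$, $\Delta=\rho_+\rho_-$ and
$2(A+\Delta)=(\rho_++\rho_-)^2$. For complex $|\eta|\le5/4$ we have
$|\eta||Y|\le5/6$. The inequality $\Re\sqrt{ab}\ge\sqrt{\Re a\,\Re b}$, valid in
the right half plane, gives $\Re\rho_\pm\ge1/6$. Also $|\rho_\pm|\le11/6$. So
$P(\eta Y,\zeta)$ is holomorphic in $\eta$, and the three factors in \eqref{P}
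have moduli at most $61/36$, $(11/6)^26^{2s}$ and $6^4(1+2/s)$. In the same way,
$f_{\eta w}(Q(\zeta))=(1+2\eta\Re(\zeta w)+\eta^2|w|^2)^{-s}$ is holomorphic,
with modulus at most $(1-15/16)^{-2s}$. Hence
\begin{equation}\label{Fbound}
|F(\eta,\zeta)|\le7500\,(1+2/s)\,96^{2s}.
\end{equation}

\emph{Step 2: the reproducing formula.} We claim that
\begin{equation}\label{repr}
\int F(\eta,\zeta)\,d\sigma(\zeta)=f_{\eta w}(\eta Y),\qquad0\le\eta\le1.
\end{equation}
Suppose first that $2s=m\ge2$ is an integer, and regard $t$ as the length of a
vector in $\R^m$. For $0<|w|<1$, the function $f_w$ is then a multiple of the
Newton kernel of $\R^{2+m}$, with pole $(-1/w,0)$ outside the unit ball. Apply
Poisson's formula in that ball. The uniform measure on the sphere projects to
$\sigma$. Averaging the Poisson kernel over directions in $\R^m$ gives
\[
(1-|Y|^2)\,\E(A-B\xi)^{-s-1},\qquad B=2t\sqrt{1-|\zeta|^2},
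\]
where $\xi\in[-1,1]$ has density proportional to $(1-\xi^2)^{s-3/2}$. Since
$\E\xi^{2k}=(1/2)_k/(s)_k$, the classical closed form of
${}_2F_1(a,a+\frac12;2a;\cdot)$ yields
\[
\E(A-B\xi)^{-s}=A^{-s}\,{}_2F_1\Big(\frac s2,\frac{s+1}2;s;\frac{B^2}{A^2}\Big)
=\frac1\Delta\Big(\frac2{A+\Delta}\Big)^{s-1}.
\]
Differentiating in $A$ shows that the averaged kernel is \eqref{P}. This proves
\eqref{repr} for integer $2s\ge2$.

The moments of $\sigma$ are rational in $s$. So the coefficient of $\eta^k$ on
each side of \eqref{repr} is a rational function of $s$. The two agree for
infinitely many $s$, hence for all $s>0$.

\emph{Step 3: the cubature error.} The function
$\sum_j\varrho_jF(\eta,\zeta_j)-\int F\,d\sigma$ vanishes to order $4N$ at
$\eta=0$. By \eqref{Fbound} and Schwarz's lemma, its modulus at $\eta=1$ is at
most $15000(1+2/s)96^{2s}(4/5)^{4N}$. Since $f_w(Y)\ge(3/2)^{-2s}$, the lemma
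follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The entries are finite and positive because $P$ lies between positive constants
for $|Y|\le2/3$. Let $w\in D$ and $w'=3w/(2+2w)$. Then $|w'|\le3/4$ and
$f_w(X)=|1+w|^{-2s}f_{w'}(\widehat X)$. Let $\mathbf f_w$ be the vector
$(f_w(X_i))_i$. Lemma~\ref{cub} and \eqref{cov} give, coordinatewise,
\[
(1-\epsilon)|\theta_b'(w)|^s\,\mathbf f_{\theta_b(w)}\le M_s(b)\,\mathbf f_w
\le(1+\epsilon)|\theta_b'(w)|^s\,\mathbf f_{\theta_b(w)}.
\]
Sum over $b$ and iterate, using $M_s\ge0$. Then $M_s^k\mathbf f_0$ lies between
$(1-\epsilon)^k$ and $(1+\epsilon)^k$ times
$\sum_\omega|\theta_\omega'(0)|^s\mathbf f_{\theta_\omega(0)}$. The coordinates
of this last vector are comparable to $Z_k$, uniformly in $k$. Taking $k$th
roots gives $(1-\epsilon)\lambda_s\le r(M_s)\le(1+\epsilon)\lambda_s$.

The statements on dimension follow from Theorem~\ref{bowen} and
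Lemma~\ref{dual}. Indeed, $\lambda_s\ge2^{4\epsilon}$ if $s\le d-4\epsilon$,
while $\lambda_s\le2^{-4\epsilon}$ if $s\ge d+4\epsilon$, and
$2^{4\epsilon}\ge(1+\epsilon)/(1-\epsilon)$.
\end{proof}

\section{Optimality of the Convergence Rate}\label{sec:opt}

We attach weights to the digits and show that the spectral radius of the
transfer operator is strictly concave along a large subspace of weights. The
spectral radius of an $n\times n$ matrix cannot imitate this on a subspace of
dimension greater than $2n$. In this section $C$ denotes constants depending
only on $s$.

Let $L^{(b)}$ be the term of \eqref{Ls} belonging to $b$. Put
\[
a=\sqrt2-1=\theta_2(a),\qquad v=f_a,\qquad\Lambda=a^{2s},\qquad
\zeta(z)=\frac{z-a}{1+az}.
\]
Then $L^{(2)}(v\,g(\zeta))=\Lambda v\,g(-a^2\zeta)$. Thus $\Lambda$ is a simple
eigenvalue of $L^{(2)}$ on $C^1(D)$, with projection $\Pi f=\ell(f)v$, where
$\ell(f)=f(a)/v(a)$. The rest of the spectrum lies in a disc of radius
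$a^2\Lambda$.

We parametrize the digits near $2$ by $\beta=\zeta(\theta_b(a))$, and write
$b=b_\beta$. Fix $0<\eta<1/2$ so that $\Re b_\beta\ge3/2$ and $b_\beta$ is
bounded on the square $|\Re\beta|,|\Im\beta|\le\eta$. From \eqref{cov} and the
identity $(1+a^2)(1+zw)=(1+az)(1+aw)(1+\zeta(z)\zeta(w))$ we obtain
\begin{equation}\label{Lb}
L^{(b)}v=u_\beta\,v\,|1+\beta\zeta|^{-2s},\qquad
\ell\big(L^{(b)}(v\,g(\zeta))\big)=u_\beta\,g(\beta),
\end{equation}
where $u_\beta=|a+b|^{-2s}v(\theta_b(a))/v(a)$.

Let $\Gamma=\{\eta(j+ki)/N:|j|,|k|\le N\}$. For $x\in[0,1]^\Gamma$ let
$\lambda(x)$ be the spectral radius on $C(D)$ of $L^{(2)}+T_x$, where
$T_x=\Lambda\sum_\beta x_\beta u_\beta^{-1}L^{(b_\beta)}$. Let $V$ be the space
of real functions on $\Gamma$ which are odd in $j$ and even in $k$. It has
dimension $N(N+1)$.

\begin{lem}\label{concave}
There is a quadratic form $H$ such that
\[
\lambda(x)/\Lambda=1+\sum_\beta x_\beta+H(x)+O(\|x\|_1^3)
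\]
for $\|x\|_1\le1/C$, uniformly in $N$. Moreover
$H(x)\le-e^{-CN}\|x\|_\infty^2$ for $x\in V$.
\end{lem}
\begin{proof}
On $C^1(D)$ we have $\|T_x\|\le C\|x\|_1$. By analytic perturbation theory
\cite{Ka}, $L^{(2)}+T_x$ has the eigenvalue
\[
\Lambda+\ell(T_xv)+\sum_{m\ge0}\Lambda^{-m-1}
\ell\big(T_x(L^{(2)})^m(1-\Pi)T_xv\big)+O(\|x\|_1^3).
\]
Its eigenfunction is close to $v$, hence positive, so by Lemma~\ref{cw} this
eigenvalue is $\lambda(x)$. By \eqref{Lb}, the expansion holds with
\begin{align*}
H(x)&=\sum_{m\ge0}\sum_{\beta,\beta'}x_\beta x_{\beta'}
\big(|1+(-a^2)^m\beta\beta'|^{-2s}-1\big)\\
&=\sum_{(j,k)\ne(0,0)}\frac{(-1)^{j+k}g_jg_k}{1-(-a^2)^{j+k}}\,m_{jk}^2,
\qquad m_{jk}=\sum_\beta x_\beta\beta^j\bar\beta^k.
\end{align*}
For $x\in V$ the moments $m_{jk}$ are real, and they vanish when $j+k$ is even.
Hence $H(x)\le-\frac12\sum g_jg_km_{jk}^2$.

The tensor product Lagrange polynomial of a point of $\Gamma$ has degree $4N$
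in $\beta,\bar\beta$. The moduli of its coefficients sum to at most
$[(2N/\eta)^{2N}/(N!)^2]^2\le e^{CN}$. Therefore
$\|x\|_\infty\le e^{CN}\max_{j+k\le4N}|m_{jk}|$. Since $g_j\ge s/j$ for
$j\ge1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Suppose that the relative error is at most $\varepsilon>0$ for every finite
alphabet. Let $N$ be the least integer with $N(N+1)>2n$.

We first pass to weighted alphabets. The spectral radius of a finite sum
$\sum p_iL^{(b_i)}$, with weights $p_i\ge0$ not all zero, is continuous in the
weights and the digits. This follows from Lemma~\ref{cw}, because the sum has a
strictly positive continuous eigenfunction \cite[Theorem~4.1]{FN}.

The graph of $M$ has only countably many isolated points. So there are
arbitrarily small $\delta>0$ for which none of the digits $2+\delta$,
$b_\beta+\delta$ gives an isolated point. Each of these digits can then be
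approximated by any number of distinct digits whose matrices are close to its
own. Passing to the limit, we see that the error bound holds for these digits
with integer weights. By homogeneity and continuity it holds with all
nonnegative weights. Taking $\delta$ small, we obtain matrices $M_*$ and
$M_\beta$ such that
\begin{equation}\label{approx}
\Big|r\Big(M_*+\sum_\beta x_\beta M_\beta\Big)-\lambda(x)\Big|
\le2\varepsilon\lambda(x),\qquad x\in[0,1]^\Gamma.
\end{equation}

Let $x^0=(\rho,\dots,\rho)$, with $\rho>0$ small. Let $y$ be an eigenvector of
$M_*+\sum x^0_\beta M_\beta$ for an eigenvalue of largest modulus. The equation
$\sum x_\beta M_\beta y=0$ imposes $2n$ real linear conditions, so it has a
solution $x\in V$ with $\|x\|_\infty=\rho$. The matrices belonging to
$x^0\pm x$ have the same eigenvector $y$ with the same eigenvalue. Their
spectral radii are therefore at least that of the matrix belonging to $x^0$.
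For $\rho\le1/(CN^2)$ we have $\lambda\le2\Lambda$ at all three points, and
\eqref{approx} and Lemma~\ref{concave} give
\[
-16\varepsilon\le\frac{\lambda(x^0+x)+\lambda(x^0-x)-2\lambda(x^0)}\Lambda
\le-2e^{-CN}\rho^2+CN^6\rho^3.
\]
Choose $\rho=e^{-C'N}$ with $C'$ large. Then $\varepsilon\ge e^{-C''N}$, and
$N\le2\sqrt n$.
\end{proof}

\section{The Case of the Full Alphabet}\label{sec:sa}

From now on $\B=I_1$ and $s>1$. Let
\[
\Omega_k=\{(t,u)\in(0,\infty)^2:t-u=2\pi k\},\qquad
\Omega=\bigcup_{k\in\Z}\Omega_k .
\]
On each line $\Omega_k$ we use the measure
\[
d\mu=\frac{2\pi}{\Gamma(s)^2}\,\frac{(tu)^{s-1}}{e^{t+u}-1}\,du.
\]
The total mass is finite. Put
\[
j(y)=\sum_{k\ge0}\frac{(-y)^k}{k!\,(s)_k}=\Gamma(s)\,y^{(1-s)/2}J_{s-1}(2\sqrt y),
\]
and recall that $|j(y)|\le1$ for $y\ge0$. Let $K$ be the integral operator on
$L^2(\mu)$ with kernel $j(tt')j(uu')$. It is self-adjoint and Hilbert--Schmidt.
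For $z\in D$ let $e_z(t,u)=e^{-tz-u\bar z}$.

\begin{thm}\label{sa}
We have $Ke_z=\sum_{b\in I_1}|z+b|^{-2s}e_{\theta_b(z)}$, and the largest
eigenvalue of $K$ is $\lambda_s$. Moreover, for $0\le a\le1$,
\begin{equation}\label{zero}
K(e_a1_{\Omega_0})=\sum_{m\ge1}\int_\R|m+a+iy|^{-2s}\,e_{1/(m+a+iy)}\,dy.
\end{equation}
\end{thm}
\begin{proof}
For $\Re w>0$, termwise integration gives
\[
|w|^{-2s}e^{-t'/w-u'/\bar w}=\frac1{\Gamma(s)^2}\int_0^\infty\!\!\int_0^\infty
(tu)^{s-1}j(tt')j(uu')\,e^{-tw-u\bar w}\,dt\,du.
\]
As a function of $\Im w$, the left side is $O(|\Im w|^{-2s})$. The right side
exhibits it as the Fourier transform of a continuous, exponentially decaying
function of $t-u$. So Poisson summation applies. Take $w=z+m+ni$ and sum over
$n\in\Z$ and then over $m\ge1$. This gives the first formula. The term of
frequency zero gives \eqref{zero}, and the case $t'=u'=0$ gives
$\int e_z\,d\mu=\sum_b|z+b|^{-2s}$.

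It follows that $\langle K^k1,1\rangle=Z_{k+1}$. Taking $k$ odd and using
Lemma~\ref{dual}, we see that the largest eigenvalue $\lambda$ of $K$ is at
least $\lambda_s$. Conversely, let $Kf=\lambda f$ with $f\ne0$, and put
$F(z)=\int e_zf\,d\mu$. Then $L_sF=\lambda F$. If $F$ vanished on $D$, all the
moments $\int t^ku^lf\,d\mu$ would vanish, and expanding $j$ would give $Kf=0$.
Hence $F\ne0$ and $\lambda\le\lambda_s$.
\end{proof}

\section{Estimating the Spectral Radius}\label{sec:num}

In this section $s$ is one of the two numbers $s_-=1.85583$ and $s_+=1.85586$.
An estimate holds for both unless we say otherwise. We write $q=2s-1$,
$c_k=\sqrt\pi\,\Gamma(s+k-\frac12)/\Gamma(s+k)$ and
$\Omega'=\Omega\setminus\Omega_0$. The Hurwitz zeta function is denoted by
$\zeta(\cdot,\cdot)$.

\subsection{Bounds for the kernel}

On $\Omega_0$ we use the coordinate $\tau=t+u$. Then
\[
d\mu=\frac{c_0}{\Gamma(q)}\frac{\tau^{q-1}}{e^\tau-1}\,d\tau,\qquad
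E(x):=\int_{\Omega_0}e^{-\tau x}\,d\mu=c_0\,\zeta(q,1+x).
\]
On $\Omega_{\pm1}$ we use $v=2\min(t,u)$. Let $\E$ denote integration against
$v^{s-1}e^{-v}dv/\Gamma(s)$. For functions of $v$,
\begin{equation}\label{line1}
\int_{\Omega_1\cup\Omega_{-1}}f\,d\mu=\kappa\,\E(hf),\qquad
\kappa=\frac{2\pi^se^{-2\pi}}{\Gamma(s)},\qquad
h=\frac{(1+v/4\pi)^{s-1}}{1-e^{-v-2\pi}}.
\end{equation}
Here $0.03298<\kappa<0.033$, and elementary calculus gives
$h\le1.009\,e^{0.06v}$. The density on $\Omega_{\pm k}$ is at most
$k^{s-1}e^{-2\pi(k-1)}$ times that on $\Omega_{\pm1}$. Consequently
\begin{equation}\label{mass}
\mu(\Omega_0)<2.12,\qquad\mu(\Omega')<0.0375,\qquad
\sum_{|k|\ge2}\mu(\Omega_k)<1.3\cdot10^{-4}.
\end{equation}

We also need the bound
\begin{equation}\label{bessel}
j(y)^2\le\max(e^{-2y/s},\,0.024),\qquad y\ge0.
\end{equation}
Up to the first zero of $j$, this follows from the product formula
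$j=\prod(1-y/y_k)$, in which $\sum1/y_k=1/s$. The first minimum of $j$, near
$y=6.1$, equals $-0.151\ldots$. Later extrema are smaller in modulus, because
$(j^2+yj'^2)'=(1-2s)j'^2\le0$.

By convexity, $\zeta(q,1+y)\le(y+\frac12)^{1-q}/(q-1)$. This gives
$E(2\pi/s)<0.096$.

\begin{lem}\label{kb}
If $\psi$ is supported on $\Omega'$, then
$|\langle K\psi,\psi\rangle|\le0.022\|\psi\|^2$ and
$\|K\psi\|^2\le0.006\|\psi\|^2$. Moreover $\|K\|_{HS}^2<1.53$.
\end{lem}
\begin{proof}
On $\Omega_k\times\Omega_l$ with $kl>0$, the kernel has modulus at most $0.155$,
by \eqref{bessel}. By Schur's test, the block of $K$ on $\Omega'\times\Omega'$
has norm at most $\frac12(1.155)\mu(\Omega')<0.022$.

If $(t,u)\in\Omega'$, then $\max(t,u)\ge2\pi$. So the integral of the squared
kernel over $\Omega_0$ is at most $E(2\pi/s)+0.024\mu(\Omega_0)<0.147$. The
block on $\Omega_0\times\Omega'$ therefore has squared Hilbert--Schmidt norm at
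most $0.147\cdot0.0375<0.005513$. The first two claims follow.

On $\Omega_0\times\Omega_0$ the squared kernel is at most
$e^{-\tau\tau'/s}+0.024^2$. Use
$\zeta(q,1+y)\le(1+y)^{-q}+(y+\frac32)^{1-q}/(q-1)$ and maximize the two terms
separately, to get
\[
y^{q-2}\zeta(q,1+y)\le(q-2)^{q-2}\Big(\frac4{q^q}+\frac2{3(q-1)^q}\Big)<0.332.
\]
Since $\int_0^\infty\tau(e^\tau-1)^{-1}d\tau=\pi^2/6$,
\[
\iint_{\Omega_0\times\Omega_0}e^{-\tau\tau'/s}\,d\mu\,d\mu
=\int_{\Omega_0}E(\tau/s)\,d\mu
\le\frac{c_0^2\,s^{q-2}}{\Gamma(q)}\cdot0.332\cdot\frac{\pi^2}6<1.511.
\]
Thus
$\|K\|_{HS}^2<1.511+(0.024\cdot2.12)^2+2\cdot0.005513+0.0375^2<1.53$.
\end{proof}

\subsection{The trial function}

Let
\[
(a_1,a_2,a_3)=(0.124,\,0.465,\,0.815),\qquad
(w_1,w_2,w_3)=(0.2719,\,0.4784,\,0.2497),
\]
and put $\nu=\sum w_i\delta_{a_i}$ and $\phi=1_{\Omega_0}\sum w_ie^{-a_i\tau}$.
By \eqref{zero}, $K\phi=\int e_z\,dm(z)$ for a positive measure $m$ on $D$. This
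measure is symmetric under conjugation, and $0\le x\le0.89$ on its support,
where $x=\Re z$.

Put $S_k=\sum_iw_i\,\zeta(q+k,1+a_i)$. In each integral of \eqref{zero},
substitute $y=(\text{real part})\tan\vartheta$ and use the classical formula for
$\int_{-\pi/2}^{\pi/2}\cos^p\vartheta\cos l\vartheta\,d\vartheta$. The result is
\begin{equation}\label{mom}
\int x^kz^l\,dm=c_k\,\frac{(q+2k)_l}{2^l(s+k)_l}\,S_{k+l}.
\end{equation}
We define $r$ and $\psi$ by
\[
K\phi=0.9996\,\phi+r+\psi,\qquad
\operatorname{supp}r\subset\Omega_0,\quad\operatorname{supp}\psi\subset\Omega'.
\]
The trial function will be $\Phi=\phi+\psi$. The estimates require the numbers
\begin{align*}
\alpha_k&=\int(x-\tfrac12)^k\,d(m-0.9996\,\nu),&
\beta_k&=\int(x-\tfrac14)^ke^{-2\pi z}\,dm,\\
d_k&=c_0\frac{(q)_k}{k!}\sum_iw_i\,\zeta(q+k,\tfrac32+a_i),&
N_k&=\frac{\sqrt{c_0(q)_{2k}\,\zeta(q+2k,2)}}{k!}.
\end{align*}
By \eqref{mom}, $\alpha_k$ is a finite combination of the $S_l$, and $\beta_k$
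is a finite combination of the rapidly convergent series
\[
\int x^ke^{-2\pi z}\,dm=c_k\sum_{l\ge0}
\frac{(-\pi)^l(q+2k)_l}{l!\,(s+k)_l}\,S_{k+l}.
\]
The values are listed in Table~\ref{tb}. In addition, $m(D)=c_0S_0<1$ and
\begin{equation}\label{ten}
10^6\!\int(x-\tfrac12)^{10}dm\in[36.9,\,37.3],\qquad
10^6\cdot0.9996\!\int(x-\tfrac12)^{10}d\nu\in[17.7,\,17.8],
\end{equation}
while $\|\phi\|^2=\sum w_iw_lE(a_i+a_l)\in[0.5607,\,0.5611]$.

\begin{table}[ht]
\caption{The errors are at most $0.2$ in $10^6\alpha_k$, $0.0003$ in $d_k$, and
$1$ in $10^5\beta_k$. The values $S_k(s_-)$ are included as an aid to checking;
$c_0(s_-)=1.6661528$.}\label{tb}
\begin{tabular}{|r|c|r|r|c|c|r|}
\hline
$k$&$S_k(s_-)$&$10^6\alpha_k(s_-)$&$10^6\alpha_k(s_+)$&$d_k$&$N_k\le$&$10^5\beta_k$\\
\hline
0&0.59996600&$35.0$&$-12.8$&0.4989&0.68&$6530$\\
1&0.37745107&$-56.2$&$-45.9$&0.5720&0.89&$-1000$\\
2&0.27219564&$-0.9$&$-5.2$&0.5163&1.08&$215$\\
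3&0.21013982&$-32.7$&$-31.2$&0.4232&1.27&$-30$\\
4&0.16895704&$0.6$&$0.0$&0.3289&1.45&$14$\\
5&0.13952911&$-13.3$&$-13.0$&0.2471&1.61&$1$\\
6&0.11740501&$189.4$&$189.2$&0.1814&1.77&\\
7&0.10014170&$-51.2$&$-51.1$&0.1308&1.92&\\
8&0.08628375&$70.9$&$70.9$&0.0931&2.06&\\
9&0.07491056&$-22.5$&$-22.5$&0.0656&2.20&\\
10&0.06541226&&&0.0457&2.33&\\
\hline
\end{tabular}
\end{table}

\begin{remark}
The values $S_k$ were obtained from four terms of each Hurwitz series and the
Euler--Maclaurin formula, carried to nine decimals. The arithmetic in this
section was done without a computer. Each constant is given by an explicit
formula and can be checked with a calculator.
\end{remark}

\subsection{The residual on $\Omega_0$}

\begin{lem}\label{r}
Let $R=10^6\langle K\phi-\phi,\phi\rangle$. Then $R>-110$ for $s=s_-$. For
$s=s_+$ we have $-143<R<-138.5$ and $\|r\|<1.03\cdot10^{-3}$.
\end{lem}
\begin{proof}
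We have $\langle r,\phi\rangle=\int G\,d(m-0.9996\nu)$, where
\[
G(x)=\sum_iw_iE(x+a_i)=\sum_{k\ge0}d_k(\tfrac12-x)^k.
\]
By Table~\ref{tb}, $10^6\sum_{k\le9}(-1)^kd_k\alpha_k$ is $115.6$ at $s_-$ and
$82.7$ at $s_+$, with error less than $0.8$.

For $k\ge10$ we have $d_{k+1}/d_k\le(q+k)/(1.624(k+1))<0.712$. So on $[0,0.9]$
the sum of the terms of $G$ with $k\ge10$ lies between $0.0325(x-\frac12)^{10}$
and $0.0715(x-\frac12)^{10}$. By \eqref{ten}, these terms contribute between
$-0.1$ and $2.1$ to $10^6\langle r,\phi\rangle$. Finally,
$R=10^6\langle r,\phi\rangle-400\|\phi\|^2$ and
$400\|\phi\|^2\in[224.28,224.44]$. The bounds on $R$ follow.

Next, $r=\sum_k\alpha_k(-\tau)^ke^{-\tau/2}/k!$, so
$\|r\|\le\sum_k|\alpha_k|N_k$. At $s_+$ the terms with $k\le9$ sum to less than
$750\cdot10^{-6}$. For $k\ge10$, \eqref{ten} gives
$|\alpha_k|\le2^{10-k}\cdot55.1\cdot10^{-6}$, and
$N_{k+1}^2/N_k^2\le(q+2k)(q+2k+1)/(2k+2)^2<1.06^2$. These terms therefore sum to
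less than $275\cdot10^{-6}$.
\end{proof}

\subsection{The contribution of $\Omega'$}

\begin{lem}\label{psi}
$113\cdot10^{-6}<\|\psi\|^2<122\cdot10^{-6}$.
\end{lem}
\begin{proof}
On $\Omega_{\pm1}$ we have $\psi(v)=\int e^{-vx}e^{-2\pi z}\,dm$, which is real.
Put
\[
U_l=\int(1+x)^{-s-l}e^{-2\pi z}\,dm,\qquad l=0,1,
\]
so that $U_0=\E\psi$. Replace $(1+x)^{-s-l}$ by its Taylor polynomial of degree
five at $x=1/4$. The tabulated $\beta_k$ give $0.055873$ for $l=0$ and $0.05170$
for $l=1$, with errors at most $6.1\cdot10^{-5}$ and $1.2\cdot10^{-4}$.

On $[0,1/4]$ the Taylor remainder is largest at $0$, where it is less than
$3.02\cdot10^{-4}$ for $l=0$ and $1.06\cdot10^{-3}$ for $l=1$. On $[1/4,0.89]$
the remainder times $e^{-2\pi x}$ obeys the same bounds, by Lagrange's formula
and the inequality $(x-\frac14)^6e^{-2\pi x}<2.6\cdot10^{-4}$. Since $m(D)<1$,
\[
0.0555<U_0<0.0563,\qquad0.0505<U_1<0.0529.
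\]

For the lower bound, note that $1/h\le(1+v/4\pi)^{1-s}$, which is at most its
Taylor polynomial of degree four at $0$. This gives $\E(1/h)<0.8955$. By
\eqref{line1} and the Cauchy--Schwarz inequality,
\[
\|\psi\|^2\ge\frac{\kappa\,U_0^2}{\E(1/h)}>113\cdot10^{-6}.
\]

For the upper bound, put $\xi(x)=(x-0.06)/(1+x)$. Then
\[
\E\,e^{(0.06-x-x')v}=(0.94+x+x')^{-s}
=1.06^s\sum_{k\ge0}g_k\frac{\xi(x)^k\xi(x')^k}{(1+x)^s(1+x')^s}.
\]
Hence
\[
\kappa\,\E(h\psi^2)\le1.009\,\kappa\,1.06^s\sum_{k\ge0}g_kW_k^2,\qquad
W_k=\int\frac{\xi(x)^k}{(1+x)^s}\,e^{-2\pi z}\,dm.
\]
The factor in front of the sum is less than $0.0371$. We have $W_0=U_0$ and
$|W_1|=|U_0-1.06\,U_1|<0.0028$. Since $g_{k+2}\le(k+1)g_2$, Minkowski's
inequality gives
\[
\sum_{k\ge2}g_kW_k^2\le g_2\max_{0\le x\le1}
\Big[\frac{(x-0.06)^2e^{-2\pi x}}{1.06\,(1+x)^s(0.94+2x)}\Big]^2
<3.7\cdot10^{-5}.
\]
Indeed, the bracket is less than $0.0037$ at $x=0$, and also at its only
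interior local maximum, near $x=0.29$. Therefore
$\kappa\,\E(h\psi^2)<120\cdot10^{-6}$.

On $\Omega_k$ with $|k|\ge2$ we have $t+u\ge4\pi$. Using \eqref{bessel}, together
with $0\le\phi\le1$ and $\int\phi\,d\mu=m(D)<1$, we get
\[
|\psi|\le\int e^{-4\pi x}\,dm=\int_{\Omega_0}j(\pi\tau)^2\phi\,d\mu
\le E(2\pi/s)+0.024<0.12.
\]
By \eqref{mass}, these lines contribute less than $2\cdot10^{-6}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

Let $\rho=\langle K\Phi,\Phi\rangle/\|\Phi\|^2$. Since
$\langle K\psi,\phi\rangle=\|\psi\|^2$,
\begin{equation}\label{ray}
(\rho-1)\|\Phi\|^2=\langle K\phi-\phi,\phi\rangle+\|\psi\|^2
+\langle K\psi,\psi\rangle.
\end{equation}
For $s=s_-$, Lemmas~\ref{kb}--\ref{psi} show that the right side exceeds
$(-110+0.978\cdot113)\,10^{-6}>0$. By Theorem~\ref{sa},
$\lambda_{s_-}\ge\rho>1$.

Now let $s=s_+$. By \eqref{ray} and the same lemmas, $\rho>0.9997$ and
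\[
(\rho-1)\|\Phi\|^2<(-138.5+1.022\cdot122)\,10^{-6}<-13.8\cdot10^{-6}.
\]
Since $\lambda_s\ge\rho$ and $\|K\|_{HS}^2<1.53$, every other eigenvalue of $K$,
counted with multiplicity, is less than $0.729$. Hence
$(K-\lambda_s)(K-0.729)\ge0$. Testing this on $\Phi$ gives Temple's inequality
\cite{Te},
\[
(\lambda_s-\rho)\|\Phi\|^2\le\frac{\|K\Phi-\rho\Phi\|^2}{\rho-0.729}.
\]
The Rayleigh quotient minimizes $\|K\Phi-c\Phi\|$ over $c$, so
\[
\|K\Phi-\rho\Phi\|\le\|K\Phi-0.9996\,\Phi\|
\le\|r\|+\|K\psi\|+0.0004\|\psi\|<1.9\cdot10^{-3}.
\]
Therefore $(\lambda_s-\rho)\|\Phi\|^2<13.4\cdot10^{-6}$, and $\lambda_{s_+}<1$.
Theorem~\ref{bowen} and Lemma~\ref{dual} now give
$s_-\le\dim_HC(I_1)\le s_+$. \qed

\end{document}
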